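\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmx*}{Theorem~6.1}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Eis}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}

\title{Cusp-transitive 4-manifolds from coverings by equal balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Rizzi proved that each of the ten closed flat $3$-manifolds is the cusp section of some finite-volume hyperbolic $4$-manifold whose cusps are permuted transitively by isometries. We give a short proof, which needs no Coxeter diagrams, gluing patterns or computer calculations. Its geometric ingredient is a covering of $\R^3$ by equal balls, centered on a stack of triangular lattices. The density of the realizable flat metrics follows from the same argument.
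\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Chen and Rizzi~\cite{CR}. We first recall the problem and its history.

All our hyperbolic manifolds are connected, complete and of finite volume. Such a manifold is \emph{cusp transitive} if any cusp can be carried to any other by an isometry. A horospherical section of a cusp is a closed flat manifold, and its diffeomorphism class is called the \emph{type} of the cusp. In dimension $4$ there are ten candidates, which we name as in~\cite{CR}:
\begin{itemize}
\item the torus bundles $E_1,\dots,E_5$ over the circle, whose monodromies are rotations of order $1,2,3,4,6$;
\item the Hantzsche--Wendt manifold $E_6$;
\item four non-orientable manifolds $B_1,\dots,B_4$.
\end{itemize}

Nimershiem~\cite{N} showed that each of them is the type of some cusp of a hyperbolic $4$-manifold. It is harder to control all the cusps at once. There are orientable $4$-manifolds whose only cusp has type $E_1$~\cite{KM} or $E_2$~\cite{KS}, whereas Long and Reid~\cite{LR} ruled this out for $E_3$ and $E_5$. Cusp-transitive examples of type $E_6$ were found by Ferrari, Kolpakov and Slavich~\cite{FKS}, and of type $E_4$ by Rizzi~\cite{R}. The complete answer is the following.

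\begin{thm}[Chen--Rizzi]\label{thm:main}
Every closed flat $3$-manifold $N$ is the cusp type of a cusp-transitive hyperbolic $4$-manifold $M$. If $N$ is orientable, then $M$ can be chosen orientable.
\end{thm}

We prove this in Section~\ref{sec:eight} for $N\ne E_3,E_5$, and in Section~\ref{sec:two} for $E_3$ and $E_5$. A few more lines give a refinement, also due to Chen and Rizzi.

\begin{thmx*}
Let $N$ be a closed flat $3$-manifold. Every flat metric on $N$ is a limit of flat metrics that are isometric to cusp sections of cusp-transitive hyperbolic $4$-manifolds.
\end{thmx*}

The paper~\cite{CR} also counts manifolds with pairwise isometric cusps. We do not revisit that separate result.

The proof of Theorem~\ref{thm:main} in~\cite{CR}, which is the only one we know of, rests on two Coxeter $4$-polytopes. The first comes from work of Im Hof. The second is obtained from an $8\times 8$ Gram matrix by Vinberg's existence theorem, and its volume is shown to be finite by computer. For each polytope the authors determine the faces and set up a class of decorated tessellations with a subdivision rule. They then exhibit such a tessellation on each of the ten manifolds.

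We work instead in the universal cover of the cusp section, with a set $X\subset\R^3$ that has two properties:
\begin{itemize}
\item[(a)] the open balls of radius $\sqrt2$ centered at the points of $X$ cover $\R^3$;
\item[(b)] the squared distance between two distinct points of $X$ is $4$, $6$, or at least $8$.
\end{itemize}
Our main observation is that one gets such a set by stacking triangular lattices, each one over edge midpoints of the previous one. The verification takes place in a single rectangular box. There are three positions for each new layer, and this freedom accounts for all the cusp types: a stack of period two gives eight of them, and a stack of period three gives $E_3$ and $E_5$. The manifold $M$ is then defined by the kernel of an explicit representation modulo $3$. No tessellation of $N$ is needed.

Several ideas are borrowed. The strategy of covering a one-cusped orbifold with mirror boundary is that of Rizzi~\cite{R}, who applies Davis' basic construction~\cite{D}. The use of a large injectivity radius to make this possible is from~\cite{CR}. Our Proposition~\ref{prop:net} is a direct version of their argument, using the standard device of reducing a reflection representation modulo a prime. The stack of period two is implicit in~\cite[Section~3]{CR}, as the set of centers of a tessellation by truncated octahedra; what we add is that it can be checked by hand, and cut into layers and restacked. Spheres of radius $\sqrt2$ with centers satisfying (b) go back to Conway's work on the Leech lattice~\cite{C} (see~\cite{BM} for similar lattices). The two stacking patterns are known to crystallographers from the compounds $\mathrm{MoSi}_2$ and $\mathrm{CrSi}_2$~\cite{aflow}. Finally, making a flat manifold group rational and clearing denominators is a familiar step~\cite{N,LR2,CR}.

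In Section~\ref{sec:nets} we reduce the problem to finding sets with properties (a) and (b) and enough symmetries. These sets are built in Section~\ref{sec:stacks}. Sections~\ref{sec:eight} and~\ref{sec:two} supply the symmetries, and Section~\ref{sec:density} deals with density.

\section{Nets}\label{sec:nets}

In this section we turn a suitable group of symmetries of a set $X\subset\R^3$ into a cusp-transitive manifold.

\begin{defn}
A \emph{net} is a subset of $\R^3$ satisfying (a) and (b). A cocompact group $\Gamma$ of isometries of $\R^3$ is \emph{wide} if $|\gamma(v)-v|\ge5$ for all $v\in\R^3$ and all $\gamma\in\Gamma\setminus\{1\}$.
\end{defn}

We use two classical results. The first is \emph{Minkowski's lemma}~\cite{Min}: an element of finite order in $\GL_k(\Z)$ that is congruent to the identity modulo $3$ is the identity.

The second is \emph{Poincar\'e's theorem} on reflection groups~\cite[Chapter~5, \S1]{VS}. Let $P\subset\Hyp^n$ be a convex polyhedron, bounded by a locally finite family of hyperplanes, whose dihedral angles are integer submultiples of $\pi$. Let $W$ be generated by the reflections in its facets. Then:
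\begin{itemize}
\item $W$ is discrete, and each of its orbits meets $P$ exactly once;
\item the stabilizer of $p\in P$ is finite, and is generated by the reflections in the facets containing $p$;
\item defining relations for $W$ are $r^2=1$ for each generator $r$, and $(rr')^m=1$ for each pair of facets meeting at an angle $\pi/m$.
\end{itemize}

\begin{prop}\label{prop:net}
Let $\Gamma$ be a wide group that preserves a net $X$. Then there is a cusp-transitive hyperbolic $4$-manifold $M$ with cusp type $\R^3/\Gamma$, which is orientable if $\R^3/\Gamma$ is. For every $t>\sqrt2$, the flat manifold $\R^3/\Gamma$ rescaled by $1/t$ is a section of each cusp.
\end{prop}

\begin{proof}
\emph{Step 1: a reflection group.} We use the half-space model $\Hyp^4=\R^3\times(0,\infty)$, identify $\R^3$ with $\R^3\times\{0\}$, and let $\Gamma$ act by $\gamma(v,t)=(\gamma(v),t)$. For $x\in X$, let $S_x$ be the hemisphere with center $x$ and radius $\sqrt2$, and let $r_x$ be the hyperbolic reflection in it. By (b), these hemispheres form a locally finite family. Each of them supports a facet of the polyhedron
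\[
P=\{p\in\Hyp^4 : |p-x|^2\ge2\text{ for all }x\in X\},
\]
as one sees near its highest point. If $p\in S_x\cap S_y$, then $|x-y|^2<8$, and the inward normals $p-x$ and $p-y$ have Euclidean product
\begin{equation}\label{eq:normals}
(p-x)\cdot(p-y)=2-\tfrac12|x-y|^2.
\end{equation}
For $x\neq y$ this is $0$ or $-1$, by (b). The normals have length $\sqrt2$, so all dihedral angles of $P$ are $\pi/2$ or $\pi/3$. Thus Poincar\'e's theorem applies to $W=\langle r_x : x\in X\rangle$.

The group $\Gamma$ preserves $P$, and $\gamma r_x\gamma^{-1}=r_{\gamma(x)}$. Hence $W$ and $\Gamma$ generate a semidirect product $G=W\rtimes\Gamma$. The horoball $U=\{t>\sqrt2\}$ is $\Gamma$-invariant and lies in the interior of $P$, so
\begin{equation}\label{eq:horoball}
gU\cap U=\emptyset\quad\text{for all }g\in G\setminus\Gamma.
\end{equation}
In particular $G$ is discrete, because $\Gamma$ is.

\emph{Step 2: a finite quotient.} There are finitely many $\Gamma$-orbits in $X$, say $k$. Index the standard basis of $\R^k$ by these orbits, and write $e_x$ for the vector indexed by the orbit of $x$. Define a symmetric bilinear form by $\langle e_x,e_x\rangle=2$ and, for distinct orbits,
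\[
\langle e_x,e_y\rangle=
\begin{cases}
-1&\text{if some point of $\Gamma x$ is at distance $\sqrt6$ from some point of $\Gamma y$,}\\
0&\text{otherwise.}
\end{cases}
\]
Since $2\sqrt6<5$, the points of $X$ at distance at most $\sqrt6$ from a given $x\in X$ lie in distinct orbits. Comparing with~\eqref{eq:normals}, we get
\begin{equation}\label{eq:form}
\langle e_x,e_y\rangle=(p-x)\cdot(p-y)\quad\text{whenever }p\in S_x\cap S_y.
\end{equation}
Let $s_x\in\GL_k(\Z)$ be the reflection $u\mapsto u-\langle u,e_x\rangle e_x$. Suppose that the facets on $S_x$ and $S_y$ meet at an angle $\pi/m$. By~\eqref{eq:form}, the vectors $e_x,e_y$ span a positive definite plane, on which $s_xs_y$ is a rotation of order $m$. Both reflections fix the orthogonal complement of this plane, so $(s_xs_y)^m=1$. As $s_{\gamma(x)}=s_x$, we obtain a homomorphism
\[
\rho\colon G\to\GL_k(\Z),\qquad \rho(r_x)=s_x,\qquad \rho(\Gamma)=\{1\}.
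\]
Let $\Lambda$ be the kernel of its reduction modulo $3$. This is a normal subgroup of finite index in $G$, and it contains $\Gamma$. We set $M=\Hyp^4/\Lambda$.

\emph{Step 3: $M$ is a manifold.} Since $\Lambda$ is normal and the translates of $P$ cover $\Hyp^4$, it suffices to show that an element $w\gamma\in\Lambda$ fixing a point $p\in P$ is trivial; here $w\in W$ and $\gamma\in\Gamma$. The points $p,\gamma(p)\in P$ are in the same $W$-orbit, so they coincide and $\gamma=1$. Therefore $w$ fixes $p$. It has finite order, and it is a product of reflections $r_x$ with $x$ in the set $Y=\{x\in X: p\in S_x\}$. By Minkowski's lemma, $\rho(w)=1$.

The $e_x$ with $x\in Y$ are distinct basis vectors, so $e_x\mapsto p-x$ defines a linear map from their span to $T_p\Hyp^4$. By~\eqref{eq:form}, this map intertwines $s_x$ with the differential $d_pr_x$, for each $x\in Y$. Since $\rho(w)=1$, it follows that $d_pw$ fixes the vectors $p-x$, $x\in Y$. It also fixes every vector orthogonal to all of them, because each $d_pr_x$ does. Hence $w=1$.

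\emph{Step 4: the cusps.} The set
\[
K=\{p\in\R^3\times[0,\sqrt2] : |p-x|^2\ge2\text{ for all }x\in X\}
\]
is closed, hence compact modulo $\Gamma$. By (a) it has no point at height $0$, so $K=P\setminus U$. By~\eqref{eq:horoball}, distinct horoballs $gU$, $g\in G$, are disjoint, and the stabilizer of $gU$ is $g\Gamma g^{-1}$, which lies in $\Lambda$. These horoballs therefore project to finitely many disjoint copies of the cusp $U/\Gamma$ in $M$, which are permuted transitively by $G/\Lambda$. The rest of $M$ is a finite union of images of $K/\Gamma$, so it is compact. Thus $M$ has finite volume, is cusp transitive, and has the stated sections.

Finally, if $\Gamma$ preserves orientation, then $\det\rho$ is the orientation character of $G$. It is trivial on $\Lambda$, since $-1\not\equiv1\pmod 3$.
\end{proof}

\section{Stacks of triangular lattices}\label{sec:stacks}

In this section we construct a family of nets. Write $\R^3=\Cx\times\R$, and let $\omega=e^{2\pi i/3}$ and $\Eis=\Z[\omega]$. Then
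\[
2\Eis=\{a+b\sqrt3\,i : a,b\in\Z,\ a+b\text{ even}\}
\]
is the triangular lattice of side $2$. The nonzero classes of $\Eis/2\Eis$ are represented by $1,\omega,\omega^2$.

\begin{defn}
Let $(\varepsilon_j)_{j\in\Z}$ be a sequence in $\Eis$ with $\varepsilon_{j+1}-\varepsilon_j\notin2\Eis$ for all $j$. Its \emph{stack} is the union of the \emph{layers}
\[
(\varepsilon_j+2\Eis)\times\{j\sqrt3\},\qquad j\in\Z.
\]
\end{defn}

For example, the stack of the sequence $\varepsilon_j=j$ is the lattice
\[
L=\{(a,\,b\sqrt3,\,c\sqrt3) : a,b,c\in\Z,\ a+b+c\text{ even}\}.
\]

\begin{lemma}\label{lem:stack}
Every stack is a net.
\end{lemma}

\begin{proof}
A translation, followed by a horizontal rotation by a power of $\omega$, takes any two consecutive layers to the layers $0$ and $1$ of $L$. Points whose layers are two or more apart have squared distance at least $12$. So it suffices to prove (b) for $L$, and to show that the balls centered on its layers $0$ and $1$ cover the slab $\Cx\times[0,\sqrt3]$.

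The squared length $a^2+3b^2+3c^2$ of a vector of $L$ is even, and is never $2$. This proves (b).

The slab is a union of boxes of size $1\times\sqrt3\times\sqrt3$, each with four alternate vertices in $L$. Up to isometry, we may consider the box $[0,1]\times[0,\sqrt3]^2$ and the vertices
\[
(0,0,0),\qquad(1,\sqrt3,0),\qquad(1,0,\sqrt3),\qquad(0,\sqrt3,\sqrt3).
\]
These are permuted by the half-turns about the three axes of the box, and by the exchange of the last two coordinates. Using these symmetries, we can move any point of the box to a point $(\alpha,\beta\sqrt3,\delta\sqrt3)$ with $0\le\alpha\le1$ and $0\le\delta\le\beta\le\frac12$. Its squared distances from the first two vertices are at most
\[
\alpha^2+6\beta^2\qquad\text{and}\qquad(1-\alpha)^2+3-6\beta(1-\beta).
\]
If $\alpha\le\frac12$ or $\beta\le\frac13$, the first number is at most $\frac74$. Otherwise the second is at most $\frac14+3-\frac43=\frac{23}{12}$. Both bounds are less than $2$, which proves (a).
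\end{proof}

\section{Eight cusp types}\label{sec:eight}

In this section we realize all types but $E_3$ and $E_5$, using the net $L$.

Let $N=\R^3/\Gamma$ be a closed flat $3$-manifold. By Bieberbach's theorem, the translations in $\Gamma$ form a lattice $T$, and the linear parts of its elements form a finite group $H\cong\Gamma/T$ that preserves $T$. From the classification of flat $3$-manifolds (\cite[Section~3.5]{W}, or \cite[Sections~3 and~4]{CoR}) we need only two facts:
\begin{itemize}
\item[(F1)] if $N\ne E_3,E_5$, then $H$ is trivial, is isomorphic to $\Z/2$ or $(\Z/2)^2$, or is generated by a quarter-turn;
\item[(F2)] if $N=E_3$ or $E_5$, then $\Gamma$ is generated by a planar triangular lattice of translations and a screw motion along a perpendicular axis, with angle $2\pi/3$ or $\pi/3$ respectively.
\end{itemize}

\begin{lemma}\label{lem:eight}
Let $N\ne E_3,E_5$. In suitable orthonormal coordinates, there are invertible linear maps $A$, arbitrarily close to the identity and commuting with $H$, such that $(sA)\Gamma(sA)^{-1}$ is a wide group preserving $L$ for some integer $s\ge2$ depending on $A$.
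\end{lemma}

\begin{proof}
Choose representatives $\gamma_h$, $h\in H$, for the cosets of $T$ in $\Gamma$, and let $o$ be the average of the points $\gamma_h(0)$. Each $\gamma\in\Gamma$ permutes these points up to translations in $T$, so $\gamma(o)-o$ lies in $T'=\frac1{|H|}T$. We take $o$ as the origin. Then every element of $\Gamma$ has the form $v\mapsto hv+u$, with $h\in H$ and $u\in T'$.

By (F1), we can choose orthonormal axes so that $H$ either consists of diagonal matrices or is generated by the quarter-turn about the first axis. In both cases $H$ preserves $L$.

Now represent linear maps $A\colon\R^3\to\R^3$ by matrices, using a basis of $T'$ in the source and a basis of $L$ in the target. Since $H$ preserves both lattices, the conditions $Ah=hA$, $h\in H$, form a homogeneous linear system with integer coefficients. Its rational solutions are dense among its real solutions, and the identity map is a real solution. So there are invertible rational solutions $A$ arbitrarily close to the identity map.

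Fix one, and let $s$ be a positive multiple of the denominators of its entries, so that $sAT'\subset L$. Conjugation by $sA$ sends $v\mapsto hv+u$ to $v\mapsto hv+sAu$, which is an isometry preserving $L$. The closed flat manifold $\R^3/A\Gamma A^{-1}$ has positive injectivity radius, so the rescaled group $(sA)\Gamma(sA)^{-1}$ is wide when $s$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $N\ne E_3,E_5$]
The lattice $L$ is a net by Lemma~\ref{lem:stack}. Apply Proposition~\ref{prop:net} to the group of Lemma~\ref{lem:eight}, whose quotient is diffeomorphic to $N$.
\end{proof}

\section{The two hexagonal types}\label{sec:two}

In this section we restack the layers of $L$ so that they admit screw motions of angle $2\pi/3$ and $\pi/3$.

For $\lambda,\mu>0$, let $\Gamma^\pm(\lambda,\mu)$ be the group of isometries of $\Cx\times\R$ generated by the translations in $\lambda\Eis\times\{0\}$ and the screw motion
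\[
(z,\xi)\longmapsto(\pm\omega z,\ \xi+\mu).
\]
Since $\omega$ has order $3$ and $-\omega$ has order $6$, the quotient is $E_3$ for the plus sign and $E_5$ for the minus sign.

\begin{lemma}\label{lem:two}
For all integers $m\ge3$ and $n\ge1$, the groups $\Gamma^\pm(2m,(3n+1)\sqrt3)$ are wide and preserve the stack of the sequence $\varepsilon_j=\omega^j$.
\end{lemma}

\begin{proof}
The horizontal translations preserve each layer. The screw motion sends layer $j$ onto layer $j+3n+1$, because
\[
\pm\omega(\omega^j+2\Eis)=\omega^{j+1}+2\Eis=\omega^{j+3n+1}+2\Eis.
\]
A nontrivial element of the group either is a horizontal translation of length at least $6$, or changes $\xi$ by at least $4\sqrt3>5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $N=E_3,E_5$]
By Lemmas~\ref{lem:stack} and~\ref{lem:two}, Proposition~\ref{prop:net} applies to the groups $\Gamma^\pm(6,4\sqrt3)$.
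\end{proof}

\begin{rem}
As in~\cite{CR}, the manifolds obtained are arithmetic for the first eight types and non-arithmetic for the last two. To see this, use the hyperboloid model for the form $|v|^2-2ab$ on $\R^3\times\R^2$. There $r_x$ is the reflection in the vector $\hat x=(x,1,\frac12|x|^2-1)$, and the product of $\hat x$ and $\hat y$ is $2-\frac12|x-y|^2$. For $X=L$ these products are integers, so the vectors $\hat x$ span an integral Lorentzian lattice preserved by $G$. The stack of Lemma~\ref{lem:two}, on the other hand, contains the points $x=(1,0)$ and $y=(-\omega^2,2\sqrt3)$, with $|x-y|^2=13$. The eigenvalues $\theta^{\pm1}\neq1$ of $r_xr_y$ then satisfy $\theta+\theta^{-1}=73/4$. In an arithmetic group they would be algebraic integers.
\end{rem}

\section{Dense sets of metrics}\label{sec:density}

The groups of the last two sections already approximate every flat metric.

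\begin{thm}\label{thm:density}
Let $N$ be a closed flat $3$-manifold. Every flat metric on $N$ is a limit of flat metrics that are isometric to cusp sections of cusp-transitive hyperbolic $4$-manifolds.
\end{thm}

\begin{proof}
Write $N$, with the given metric, as $\R^3/\Gamma$. If $N\ne E_3,E_5$, apply Proposition~\ref{prop:net} to the group of Lemma~\ref{lem:eight}, with $t=s$. The resulting section $\R^3/A\Gamma A^{-1}$ is isometric to $N$ with the metric $|A\,dv|^2$, which tends to the given one as $A$ tends to the identity.

If $N=E_3$ or $E_5$, then by (F2) we may assume that $\Gamma=\Gamma^\pm(\lambda,\mu)$. For a large integer $m$, put $t=2m/\lambda$, and choose $n\ge1$ so that $\mu'=(3n+1)\sqrt3/t$ is within $3\sqrt3/t$ of $\mu$. By Lemma~\ref{lem:two} and Proposition~\ref{prop:net}, the manifold $\R^3/\Gamma^\pm(\lambda,\mu')$ is a cusp section of a cusp-transitive manifold. It is isometric to $N$ with the metric $|dz|^2+(\mu'/\mu)^2d\xi^2$, which tends to the given one as $m\to\infty$.
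\end{proof}

\begin{thebibliography}{FKS21}

\bibitem[BM22]{BM} S.~Brandhorst and G.~Mezzedimi, \emph{Borcherds lattices and K3 surfaces of zero entropy}, arXiv:2211.09600.

\bibitem[CR26]{CR} J.~G. Chen and E.~Rizzi, \emph{Cusp-transitive 4-manifolds with every cusp section}, Algebr. Geom. Topol. \textbf{26} (2026), 1077--1093. Section numbers refer to arXiv:2408.05080.

\bibitem[Con83]{C} J.~H. Conway, \emph{The automorphism group of the 26-dimensional even unimodular Lorentzian lattice}, J. Algebra \textbf{80} (1983), 159--163.

\bibitem[CoR03]{CoR} J.~H. Conway and J.~P. Rossetti, \emph{Describing the platycosms}, arXiv:math/0311476.

\bibitem[Dav08]{D} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, London Math. Soc. Monographs 32, Princeton University Press, 2008.

\bibitem[FKS21]{FKS} L.~Ferrari, A.~Kolpakov and L.~Slavich, \emph{Cusps of hyperbolic 4-manifolds and rational homology spheres}, Proc. Lond. Math. Soc. \textbf{123} (2021), 636--648.

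\bibitem[KM13]{KM} A.~Kolpakov and B.~Martelli, \emph{Hyperbolic four-manifolds with one cusp}, Geom. Funct. Anal. \textbf{23} (2013), 1903--1933.

\bibitem[KS16]{KS} A.~Kolpakov and L.~Slavich, \emph{Hyperbolic 4-manifolds, colourings and mutations}, Proc. Lond. Math. Soc. \textbf{113} (2016), 163--184.

\bibitem[LR00]{LR} D.~D. Long and A.~W. Reid, \emph{On the geometric boundaries of hyperbolic 4-manifolds}, Geom. Topol. \textbf{4} (2000), 171--178.

\bibitem[LR02]{LR2} D.~D. Long and A.~W. Reid, \emph{All flat manifolds are cusps of hyperbolic orbifolds}, Algebr. Geom. Topol. \textbf{2} (2002), 285--296.

\bibitem[Meh17]{aflow} M.~J. Mehl, D.~Hicks, C.~Toher, O.~Levy, R.~M. Hanson, G.~Hart and S.~Curtarolo, \emph{The AFLOW library of crystallographic prototypes: Part 1}, Comput. Mater. Sci. \textbf{136} (2017), S1--S828 (structures $C11_b$ and $C40$).

\bibitem[Min87]{Min} H.~Minkowski, \emph{Zur Theorie der positiven quadratischen Formen}, J. Reine Angew. Math. \textbf{101} (1887), 196--202.

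\bibitem[Nim98]{N} B.~E. Nimershiem, \emph{All flat three-manifolds appear as cusps of hyperbolic four-manifolds}, Topology Appl. \textbf{90} (1998), 109--133.

\bibitem[Riz24]{R} E.~Rizzi, \emph{Some cusp-transitive hyperbolic 4-manifolds}, arXiv:2402.13209.

\bibitem[VS93]{VS} E.~B. Vinberg and O.~V. Shvartsman, \emph{Discrete groups of motions of spaces of constant curvature}, in: Geometry II, Encyclopaedia Math. Sci. 29, Springer, 1993, 139--248.

\bibitem[Wol11]{W} J.~A. Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea Publishing, 2011.

\end{thebibliography}

\end{document}
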